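\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1} }{\hfill$\Box$\bigskip}

\begin{document}

\title{\textbf{Energy of regular graphs without prime gaps}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal{E}_k$ be the supremum of the energy per vertex of a $k$-regular
graph. It is classical that $\mathcal{E}_k\leq\sqrt{k}$, and van Dam, Haemers
and Koolen found $\mathcal{E}_k$ whenever there is a projective plane of order
$k-1$. For general $k$, the known lower bounds depend on gaps between prime
powers, and they leave open whether $\sqrt{k}-\mathcal{E}_k$ is bounded.

We show that it is bounded: $\mathcal{E}_k>\sqrt{k}-\sqrt{3}/2$ for every
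$k\geq2$. A bounded difference is achieved already by graphs of order
$O(k^{3/2})$, and no smaller order of magnitude suffices.

The graphs come from explicit generalized weighing matrices. If $q$ is a power
of $2$, we construct such matrices of order $q^2$ over the additive group of
$\mathbb{F}_q$, for every weight up to $q^2$ that is divisible by $q$.
\end{abstract}

\section{Introduction}

\textit{How large can the energy per vertex of a $k$-regular graph be?}\medskip

The \emph{energy} $\|G\|_*$ of a graph $G$, introduced by Gutman \cite{Gut78},
is the sum of the absolute values of its adjacency eigenvalues. If $G$ is
$k$-regular and has order $n$, then McClelland's bound \cite{McC71} reads
\begin{equation}
\|G\|_*/n\leq\sqrt{k}. \label{mc}
\end{equation}
The problem of bounding this ratio was posed at an AIM workshop in 2006; see
\cite{DHK14}. In response, van Dam, Haemers and Koolen \cite{DHK14} proved the
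following result:\medskip

\emph{If $k\geq2$ and $G$ is a $k$-regular graph of order $n$, then}
\begin{equation}
\frac{\|G\|_*}{n}\leq\frac{k+(k^2-k)\sqrt{k-1}}{k^2-k+1}. \label{dhk}
\end{equation}
\emph{For $k\geq3$, equality holds precisely for disjoint unions of incidence
graphs of projective planes of order $k-1$.}\medskip

Another proof of (\ref{dhk}) is given in \cite{ArFe21}, and related questions
are studied in \cite{Bal04,LLS09,Nik16}.

For general $k$, van Dam, Haemers and Koolen came close to (\ref{dhk}) by
taking $k$-regular subgraphs of incidence graphs of elliptic semiplanes. The
loss in this approach is governed by the distance from $k$ to a prime power: a
distance $g$ costs about $g/\sqrt{k}$ per vertex. Thus, the theorem of Baker,
Harman and Pintz \cite{BHP01} on gaps between primes gives energy
$\sqrt{k}-O(k^{1/40})$ per vertex, and the Riemann Hypothesis would give
$\sqrt{k}-O(\log k)$. A bounded loss would need gaps of size $O(\sqrt{k})$,
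which, to our knowledge, is unproved even under the Riemann Hypothesis. So the
following basic question remains:\medskip

\emph{Is the bound (\ref{mc}) tight for every $k$, up to an absolute additive
constant?}\medskip

We shall answer this question affirmatively, with the constant $\sqrt{3}/2$,
and without using any information about primes. We do not find the exact
optimum for every $k$. That would essentially require knowing the orders of all
projective planes.

The construction has two ingredients. The first is the classical doubling of
skew weighing matrices (see \cite{GPW74}), which produces any prescribed weight,
but needs negative entries. The second is a family of quadratic forms in
characteristic $2$, which lets a $(0,1)$-matrix imitate these signs. In odd
characteristic, quadratic forms were used for a similar purpose by de Launey
and Dawson \cite{LaDa94}, over fields that are exponentially large in the order
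of the sign matrix. In our construction the field need only be as large as the
sign matrix itself, and this is what makes the loss bounded.

Section \ref{Es} contains the results on energy, with their short proofs.
Section \ref{Ns} collects notation and two auxiliary facts. Section \ref{Ps}
gives the proofs of the two theorems on which everything else rests. Finally,
Section \ref{Ms} returns to the matrices, and shows that our list of their even
weights is complete.

\section{\label{Es}The maximum energy per vertex}

For $k\geq2$, set
\[
\mathcal{E}_k=\sup\left\{\|G\|_*/n:\ G\text{ is a }k\text{-regular graph of
order }n\right\}.
\]
Here is our main result.

\begin{theorem}
\label{main}For every $k\geq2$,
\[
\sqrt{k}-\frac{\sqrt{3}}{2}<\mathcal{E}_k\leq\sqrt{k}.
\]
\end{theorem}

The upper bound is just (\ref{mc}). To get the lower bound, we first pass from
graphs to matrices over groups.

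\subsection{Graphs from generalized weighing matrices}

Let $\Gamma$ be an additive abelian group of order $q\geq2$. Let $M$ be a square
array, each cell of which is either empty or filled with an element of $\Gamma$.
Given a character $\chi$ of $\Gamma$, write $M_\chi$ for the complex matrix
obtained by applying $\chi$ to the filled cells and putting $0$ in the empty
ones.

The array $M$ is a \emph{generalized weighing matrix of weight $w$ over
$\Gamma$} if every row and every column has exactly $w$ filled cells, and
\[
M_\chi M_\chi^*=wI\quad\text{for every nontrivial character }\chi .
\]
We allow $w=0$. The next theorem, proved in Section \ref{Ps}, shows that one
such matrix gives graphs of large energy for all degrees close to $w$.

\begin{theorem}
\label{lift}Suppose that there is a generalized weighing matrix of order $m$ and
weight $w$ over an abelian group of order $q$. Let $k\geq2$.

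(i) If $k\leq w$, then there is a $k$-regular bipartite graph $G$ of order
$n=2mq$ with
\[
\frac{\|G\|_*}{n}\geq\left(1-\frac{1}{q}\right)\frac{k}{\sqrt{w}}.
\]

(ii) If $k\geq w$, then
\[
\mathcal{E}_k\geq\left(1-\frac{1}{q}\right)\sqrt{\frac{k+w}{2}}.
\]
\end{theorem}

For example, the multiplication table of a finite field is a generalized
weighing matrix with $m=w=q$. In this case clause \emph{(i)} is essentially the
approach of \cite{DHK14}.

For a bounded loss in Theorem \ref{lift}, we need $q$ to be at least of order
$\sqrt{k}$, and $|k-w|$ to be at most of order $\sqrt{k}$. The following
theorem, also proved in Section \ref{Ps}, meets both demands.

\begin{theorem}
\label{gw}Let $q\geq2$ be a power of $2$, and let $h$ be an integer with
$0\leq h\leq q$. Then there is a generalized weighing matrix of order $q^2$ and
weight $hq$ over the additive group of $\mathbb{F}_q$.
\end{theorem}

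\subsection{The lower bound on $\mathcal{E}_k$}

It remains to choose the parameters.\medskip

\begin{proof}[Proof of Theorem \ref{main}]
Let $q$ be the power of $2$ satisfying
\begin{equation}
\sqrt{3k}\leq q<2\sqrt{3k}, \label{range}
\end{equation}
and note that $q\geq4$. Write $k=hq+r$, where $0\leq r<q$. Since
$h\leq k/q\leq q/3$, Theorem \ref{gw} provides matrices of weights $hq=k-r$ and
$(h+1)q=k+(q-r)$.

Apply Theorem \ref{lift}\emph{(ii)} to the first matrix and Theorem
\ref{lift}\emph{(i)} to the second. As $k^2/(k+q-r)\geq k-(q-r)$, we find that
\[
\mathcal{E}_k^2\geq\left(1-\frac{1}{q}\right)^2(k-d),\qquad\text{where }
d=\min\left\{\frac{r}{2},\,q-r\right\}.
\]
Clearly $3d\leq r+(q-r)=q$. Moreover, $6d$ is an integer divisible by $3$, and
$2q$ is not divisible by $3$. Hence $6d\leq2q-1$, and so
\begin{align*}
\mathcal{E}_k^2&\geq\left(1-\frac{1}{q}\right)^2
\left(k-\frac{q}{3}+\frac{1}{6}\right)\\
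&=k-\left(\frac{2k}{q}+\frac{q}{3}\right)+\frac{k}{q^2}+\frac{2}{3}
+\left[\frac{1}{6}\left(1-\frac{1}{q}\right)^2-\frac{1}{3q}\right].
\end{align*}
Since $q\geq4$, the expression in square brackets is at least $3/32-1/12>0$.
Further, (\ref{range}) implies that $k/q^2>1/12$ and that
$(q-\sqrt{3k})(q-2\sqrt{3k})\leq0$. The latter inequality is equivalent to
$2k/q+q/3\leq\sqrt{3k}$. Therefore,
\[
\mathcal{E}_k^2>k-\sqrt{3k}+\frac{3}{4}
=\left(\sqrt{k}-\frac{\sqrt{3}}{2}\right)^2,
\]
as claimed.
\end{proof}

The right side of (\ref{dhk}) is $\sqrt{k}-(1+o(1))/(2\sqrt{k})$, so Theorem
\ref{main} leaves room for the following question, which we cannot answer.

\begin{question}
\label{qo}Does $\sqrt{k}-\mathcal{E}_k$ tend to $0$ as $k\rightarrow\infty$?
\end{question}

\subsection{Graphs of small order and of prescribed order}

The graphs behind Theorem \ref{lift}\emph{(ii)} are very large. Using only
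clause \emph{(i)}, we get small graphs, at the price of a larger constant.

\begin{theorem}
\label{small}For every $k\geq2$, there is a $k$-regular bipartite graph $G$ of
order $n<16k^{3/2}$ with
\[
\|G\|_*\geq\left(\sqrt{k}-\frac{3}{2}\right)n .
\]
\end{theorem}

\begin{proof}
Let $q$ be the power of $2$ with $\sqrt{k}\leq q<2\sqrt{k}$, and set
$h=\lceil k/q\rceil$. Then $h\leq q$ and $k\leq hq<k+q$, whence
\[
\sqrt{k}\geq\frac{k}{\sqrt{hq}}\geq\sqrt{k}\left(1+\frac{q}{k}\right)^{-1/2}
\geq\sqrt{k}-\frac{q}{2\sqrt{k}}.
\]
Theorems \ref{gw} and \ref{lift}\emph{(i)} give a $k$-regular bipartite graph
$G$ of order $n=2q^3<16k^{3/2}$ with
\[
\frac{\|G\|_*}{n}\geq\sqrt{k}-\frac{q}{2\sqrt{k}}-\frac{\sqrt{k}}{q}.
\]
To finish, note that $x/2+1/x\leq3/2$ whenever $1\leq x\leq2$.
\end{proof}

The exponent $3/2$ in Theorem \ref{small} cannot be lowered.

\begin{proposition}
Let $C>0$. If $G$ is a $k$-regular graph of order $n$ with
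$\|G\|_*\geq(\sqrt{k}-C)n$, then $n\geq k(\sqrt{k}-2)/(2C)$.
\end{proposition}

\begin{proof}
One eigenvalue of $G$ is $k$, and the squares of the others add up to $k(n-k)$.
The Cauchy--Schwarz inequality gives the bound of Koolen and Moulton
\cite{KoMo01},
\[
\|G\|_*\leq k+\sqrt{k(n-k)(n-1)}.
\]
Hence,
\[
\sqrt{k}-C\leq\frac{k}{n}+\sqrt{k\left(1-\frac{k}{n}\right)}
\leq\sqrt{k}-\frac{k(\sqrt{k}-2)}{2n},
\]
and the assertion follows.
\end{proof}

Disjoint unions extend Theorem \ref{small} to every admissible order that is not
too small.

\begin{corollary}
\label{all}If $k\geq2$, $n\geq k^2$, and $kn$ is even, then the maximum energy
of a $k$-regular graph of order $n$ lies between $(\sqrt{k}-19)n$ and
$\sqrt{k}\,n$.
\end{corollary}

\begin{proof}
Let $G_0$ be the graph constructed in Theorem \ref{small}; its order $n_0$ is
even. Write $n=sn_0+l$, where $s\geq0$ and $k<l\leq k+n_0$. Since $kl$ is even,
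there is a $k$-regular graph of order $l$. Its union with $s$ copies of $G_0$
has energy at least
\[
\left(\sqrt{k}-\frac{3}{2}\right)(n-l)
\geq\left(\sqrt{k}-\frac{3}{2}\right)n-l\sqrt{k}.
\]
As $l\sqrt{k}\leq17k^2\leq17n$, the lower bound follows. The upper bound is
(\ref{mc}).
\end{proof}

\begin{question}
Does Corollary \ref{all} hold for all $n\geq k^{3/2}$, with some other constant
in place of $19$?
\end{question}

\section{\label{Ns}Notation and auxiliary facts}

We write $I$ for an identity matrix, $J_q$ for the all ones matrix of order $q$,
and $\otimes$ for the Kronecker product. The \emph{trace norm} $\|A\|_*$ of a
matrix $A$ is the sum of its singular values, and $\|A\|$ is the largest of
them. We shall use the standard inequality
\begin{equation}
\Big|\sum_{i,j}a_{ij}b_{ij}\Big|\leq\|A\|_*\,\|B\|, \label{dual}
\end{equation}
valid for real matrices $A=[a_{ij}]$ and $B=[b_{ij}]$ of the same size. Recall
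also that a bipartite graph with biadjacency matrix $A$ has energy $2\|A\|_*$.

\subsection{Weighing matrices indexed by a field}

Let $q=2^t$ and $F=\mathbb{F}_q$. Set $\psi(x)=(-1)^{\mathrm{Tr}(x)}$, where
$\mathrm{Tr}$ is the trace from $F$ to $\mathbb{F}_2$. Since squaring is an
automorphism of $F$, we have
\begin{equation}
\psi(x^2)=\psi(x), \label{frob}
\end{equation}
and every nontrivial additive character of $F$ can be written as
$z\mapsto\psi(c^2z)$ with $c\neq0$.

For $a,b\in F$, define matrices $X_a$, $Z_b$ and $H$, with rows and columns
indexed by $F$, as follows. The matrix $X_a$ is the permutation matrix with ones
in the positions $(x,x+a)$. The matrix $Z_b$ is diagonal, with entry $\psi(bx)$
in the position $(x,x)$. Finally, $H=[\psi(xy)]$ is the Sylvester--Hadamard
matrix. Then $HH^T=qI$, and
\begin{align}
(Z_bX_aH)_{x,y}&=\psi(xy+bx+ay), \label{entry}\\
Z_bX_aZ_b&=\psi(ab)X_a. \label{comm}
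\end{align}

The next proposition presents well-known weighing matrices of order $2^t$ (see
\cite{GPW74}) in the form that we need.

\begin{proposition}
\label{weigh}If $0\leq h\leq q$, then there are a set $S\subset F$ of size $h$
and a map $f:S\rightarrow F$ such that the matrix
\[
W=\sum_{a\in S}Z_{f(a)}X_a
\]
satisfies $WW^T=hI$.
\end{proposition}

\begin{proof}
Choose bases $\alpha_1,\ldots,\alpha_t$ and $\beta_1,\ldots,\beta_t$ of $F$ over
$\mathbb{F}_2$ such that $\mathrm{Tr}(\alpha_i\beta_j)=\delta_{ij}$. Label the
rows and columns by their coordinates in the first basis. If
$a=\sum a_i\alpha_i$ and $b=\sum b_i\beta_i$, then
\begin{equation}
Z_bX_a=Z^{b_1}X^{a_1}\otimes\cdots\otimes Z^{b_t}X^{a_t},\qquad
X=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
Z=\begin{bmatrix}1&0\\0&-1\end{bmatrix}. \label{tens}
\end{equation}
Set $K=X+Z$ and $Y=ZX$. One checks that
\[
K^T=K,\quad K^2=2I,\quad Y^T=-Y,\quad Y^2=-I,\quad KY=-YK.
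\]

If $h=q$, take $W=K^{\otimes t}$, so that $WW^T=qI$. Expanding each factor $K$
as $X+Z$ and using (\ref{tens}), we get exactly one term $Z_bX_a$ for each
$a\in F$.

Now let $h<q$. For $j=0,\ldots,t-1$, set
\[
E_j=I_2^{\otimes(t-1-j)}\otimes Y\otimes K^{\otimes j}.
\]
Then $E_j^T=-E_j$ and $E_j^2=-2^jI$. If $i<j$, then in position $t-i$ the
matrices $E_i$ and $E_j$ have the factors $Y$ and $K$, respectively. In every
other position their factors are equal, or one of them is $I_2$. Hence
$E_iE_j=-E_jE_i$.

Expanding the factors $K$, we see that $E_j$ is a sum of $2^j$ terms $Z_bX_a$,
one for each $a$ whose first nonzero coordinate is $a_{t-j}$. For distinct $j$,
these sets of elements $a$ are disjoint.

Write $h=\sum_{j\in D}2^j$, where $D\subset\{0,\ldots,t-1\}$, and let
$W=\sum_{j\in D}E_j$. Then $W$ has the required form, and
\[
WW^T=-W^2=-\sum_{j\in D}E_j^2=hI,
\]
completing the proof.
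\end{proof}

\subsection{Sums of random unit complex numbers}

The following estimate is an iteration of a known complex convexity inequality
(see \cite{DGT84}). We include its short proof.

\begin{proposition}
\label{circle}If $\zeta_1,\ldots,\zeta_r$ are independent and uniformly
distributed on the unit circle, then for every complex number $\lambda$,
\[
\mathbb{E}\,|\lambda+\zeta_1+\cdots+\zeta_r|\geq\sqrt{|\lambda|^2+r/2}.
\]
\end{proposition}

\begin{proof}
If $0\leq\rho\leq1$, then Parseval's identity for $(1+\rho\zeta_1)^{1/2}$ gives
\[
\mathbb{E}\,|1+\rho\zeta_1|=\sum_{j\geq0}\binom{1/2}{j}^2\rho^{2j}
\geq1+\frac{\rho^2}{4}\geq\sqrt{1+\frac{\rho^2}{2}}.
\]
Given a complex number $z$, set $a=\max\{|z|,1\}$ and $b=\min\{|z|,1\}$. By
rotation invariance,
\[
\mathbb{E}\,|z+\zeta_1|=\mathbb{E}\,|a+b\zeta_1|\geq\sqrt{a^2+b^2/2}
\geq\sqrt{|z|^2+1/2}.
\]
Let $s_i=\lambda+\zeta_1+\cdots+\zeta_i$. Conditioning on $s_i$ and applying
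Jensen's inequality to the convex function $\sqrt{x^2+1/2}$, we get
\[
\mathbb{E}\,|s_{i+1}|\geq\mathbb{E}\sqrt{|s_i|^2+1/2}
\geq\sqrt{(\mathbb{E}\,|s_i|)^2+1/2}.
\]
The assertion follows by induction.
\end{proof}

\section{\label{Ps}Proofs of Theorems \ref{gw} and \ref{lift}}

\subsection{Construction of the matrices}

We start from the addition table of $F$. Each symbol $a\in S$ is replaced by the
table of values of a quadratic form, and every other symbol by an empty block.
Since the forms are homogeneous, all nontrivial characters give the same matrix,
up to relabeling. At the same time, identity (\ref{frob}) turns the square terms
into linear ones, and these produce the signs of $W$.\medskip

\begin{proof}[Proof of Theorem \ref{gw}]
Take $S$, $f$ and $W$ from Proposition \ref{weigh}. Define an array $M$, with
rows $(u,x)\in F^2$ and columns $(v,y)\in F^2$, as follows. If $u+v\notin S$,
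the cell is empty. If $a=u+v\in S$, the cell contains
\[
xy+f(a)^2x^2+a^2y^2 .
\]
Clearly every row and every column has $hq$ filled cells.

Let $\chi(z)=\psi(c^2z)$, where $c\neq0$. By (\ref{frob}) and (\ref{entry}),
\begin{align*}
\chi\left(xy+f(a)^2x^2+a^2y^2\right)
&=\psi\big((cx)(cy)+f(a)(cx)+a(cy)\big)\\
&=\left(Z_{f(a)}X_aH\right)_{cx,\,cy}.
\end{align*}
Hence, after relabeling $x$ as $cx$ and $y$ as $cy$, the matrix $M_\chi$ becomes
\[
R=\sum_{a\in S}X_a\otimes Z_{f(a)}X_aH,
\]
where the first Kronecker factor corresponds to the indices $u,v$.

For $b\in F$, let $\mathbf{e}_b$ be the vector $(\psi(bu))_{u\in F}$. These $q$
vectors are orthogonal, and $X_a\mathbf{e}_b=\psi(ab)\mathbf{e}_b$. Therefore
$R$ is orthogonally similar to the direct sum, over $b\in F$, of the matrices
\[
R_b=\sum_{a\in S}\psi(ab)Z_{f(a)}X_aH .
\]
Since diagonal matrices commute, (\ref{comm}) shows that $R_b=Z_bWZ_bH$. Now
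$Z_b$ is orthogonal, $WW^T=hI$ and $HH^T=qI$, so $R_bR_b^T=hqI$ for every $b$.
Thus $M_\chi M_\chi^*=hqI$, as required.
\end{proof}

\subsection{Construction of the graphs}

\begin{proof}[Proof of Theorem \ref{lift}]
Let $M=[m_{ij}]$ be the given matrix, and let $\Gamma$ be its group. We use the
usual expansion of $M$ into a $(0,1)$-matrix $B$ of order $mq$. The rows and
columns of $B$ are indexed by $\{1,\ldots,m\}\times\Gamma$. Its entry in row
$(i,z)$ and column $(j,z')$ is $1$ if and only if the cell $(i,j)$ is filled and
$z'=z+m_{ij}$. All row sums and column sums of $B$ are equal to $w$.

If $\mathbf{x}\in\mathbb{C}^m$ and $\chi$ is a character of $\Gamma$, viewed as a
vector, then
\[
B(\mathbf{x}\otimes\chi)=(M_\chi\mathbf{x})\otimes\chi .
\]
Thus $B$ is unitarily similar to the direct sum of the $q$ matrices $M_\chi$.
Write $M_1$ for the one that corresponds to the trivial character; it is the
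$(0,1)$-matrix marking the filled cells.\medskip

\emph{(i)} Set
\[
B_0=B-\frac{1}{q}M_1\otimes J_q .
\]
The matrix $B_0$ agrees with $B$ on $\mathbf{x}\otimes\chi$ if $\chi$ is
nontrivial, and annihilates $\mathbf{x}\otimes\chi$ if $\chi$ is trivial. Hence
$\|B_0\|=\sqrt{w}$. Also, $B_0$ has the entry $1-1/q$ wherever $B$ has the entry
$1$.

By K\"onig's theorem, $B$ is a sum of $w$ permutation matrices. Let $A$ be the
sum of $k$ of them, and let $G$ be the bipartite graph with biadjacency matrix
$A$. Then $G$ is $k$-regular and has order $n=2mq$. Applying (\ref{dual}) to $A$
and $B_0$, we get
\[
\sqrt{w}\,\|A\|_*\geq mqk\left(1-\frac{1}{q}\right).
\]
Since $\|G\|_*=2\|A\|_*$, clause \emph{(i)} follows.\medskip

\emph{(ii)} Set $r=k-w$, and let $N\geq2$ be an integer. Let $T_1,\ldots,T_r$ be
the permutation matrices of order $N^r$ that represent the translations of
$\mathbb{Z}_N^r$ by its $r$ standard generators. Set
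\[
A=B\otimes I+I\otimes(T_1+\cdots+T_r).
\]
The matrices $I,T_1,\ldots,T_r$ have disjoint supports, so $A$ is a
$(0,1)$-matrix with all row sums and column sums equal to $k$. It is the
biadjacency matrix of a $k$-regular graph of order $2mqN^r$.

Diagonalizing $T_1,\ldots,T_r$ simultaneously, we see that $A$ is unitarily
similar to the direct sum of the matrices
\[
M_\chi+(\omega_1+\cdots+\omega_r)I,
\]
where $\chi$ runs over the characters of $\Gamma$, and
$\omega_1,\ldots,\omega_r$ run independently over the $N$'th roots of unity.

If $\chi$ is nontrivial, then $M_\chi$ is a multiple of a unitary matrix, so it
is normal and its eigenvalues have modulus $\sqrt{w}$. Let $\Lambda$ be the
multiset of all $m(q-1)$ eigenvalues of these matrices. Discarding the trivial
character, we obtain
\[
\mathcal{E}_k\geq\frac{\|A\|_*}{mqN^r}\geq\frac{1}{mq}\sum_{\lambda\in\Lambda}
\frac{1}{N^r}\sum_{\omega_1,\ldots,\omega_r}|\lambda+\omega_1+\cdots+\omega_r| .
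\]
The inner averages are Riemann sums. Letting $N\rightarrow\infty$ and applying
Proposition \ref{circle}, we find that
\[
\mathcal{E}_k\geq\left(1-\frac{1}{q}\right)\sqrt{w+\frac{r}{2}}
=\left(1-\frac{1}{q}\right)\sqrt{\frac{k+w}{2}},
\]
which proves \emph{(ii)}.
\end{proof}

\section{\label{Ms}The possible weights over $\mathbb{F}_q$}

One might hope to improve Theorem \ref{main} by finding more closely spaced
weights over the same groups. The following observation rules this out.

\begin{proposition}
\label{nec}Let $q\geq2$ be a power of $2$. If there is a generalized weighing
matrix of weight $w$ over an abelian group of order $q$, then $w\equiv0$ or
$w\equiv1\pmod q$.
\end{proposition}

\begin{proof}
Take two distinct rows, and list the differences of their entries in the columns
where both are filled. Every nontrivial character sums to $0$ over this list, so
all group elements occur in it equally often. Hence the length of the list is
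divisible by $q$. Fixing one row and summing over all the others, we see that $q$
divides $w(w-1)$. As $q$ is a prime power, it divides $w$ or $w-1$.
\end{proof}

Together with Theorem \ref{gw}, this settles the existence question for even
weights in order $q^2$.

\begin{corollary}
Let $q\geq2$ be a power of $2$, and let $w$ be an even integer with
$0\leq w\leq q^2$. A generalized weighing matrix of order $q^2$ and weight $w$
over the additive group of $\mathbb{F}_q$ exists if and only if $q$ divides $w$.
\end{corollary}

Thus, an approach to Question \ref{qo} through Theorem \ref{lift} has to use
groups other than $2$-groups. Our construction relies on identity (\ref{frob}),
which is special to characteristic $2$, so we close with the following problem.

\begin{problem}
Let $q$ be an odd prime power. For which $h\leq q$ is there a generalized
weighing matrix of weight $hq$ over the additive group of $\mathbb{F}_q$?
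\end{problem}

\end{document}
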